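\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ov}{\overline}
\newcommand{\p}{\partial}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Weak solutions for a two-phase thin film system]{Non-negative global weak
solutions for a two-phase thin film system: a proof without regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Escher and Matioc on the existence of
non-negative global weak solutions for the capillary driven thin film
approximation of the two-phase Stokes problem. The Galerkin method is applied to
the degenerate system itself, so that only one limit is taken, and non-negativity
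is read off from the limit equation without any further estimate.
\end{abstract}

\maketitle

\section{Introduction and statement of the result}\label{S:1}

Let $L>0$ and $\cI:=(0,L)$. This note is concerned with the fourth order
degenerate parabolic system
\begin{subequations}\label{P}
\begin{equation}\label{S}
\left\{
\begin{aligned}
\p_t f&=-\p_x\Big(f^3\p_x^3f+\frac R2(2f^3+3f^2g)\p_x^3(f+g)\Big),\\
\p_t g&=-\p_x\Big(\frac32f^2g\,\p_x^3f
        +\frac R2(2\mu g^3+3f^2g+6fg^2)\p_x^3(f+g)\Big),
\end{aligned}
\right.
\end{equation}
posed in $(0,\infty)\times\cI$. It was derived in \cite{EMM} from the two-phase
Stokes problem with surface tension. The unknown $f$ is the thickness of a fluid
film resting on a flat solid, and $g$ is that of a second film which covers the
first. The constants $\mu>0$ and $R>0$ are ratios of the viscosities and of the
surface tension coefficients, respectively. One prescribes non-negative initial
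data
\begin{equation}\label{IC}
(f,g)(0)=(f_0,g_0)\qquad\text{in $\cI$}
\end{equation}
and the boundary conditions
\begin{equation}\label{BC}
\p_xf=\p_xg=\p_x^3f=\p_x^3g=0\qquad\text{at $x=0,L$.}
\end{equation}
\end{subequations}

For $g=0$, and after rescaling time, \eqref{S} is the Thin Film equation
$\p_tf+\p_x(f^3\p_x^3f)=0$, whose weak solutions were first constructed by Bernis
and Friedman \cite{BF}. For the system, the existence of non-negative global weak
solutions is due to Escher and Matioc \cite{EM} and to Jachalski, Kitavtsev, and
Taranets \cite{JKT}. Both proofs go through a uniformly parabolic regularization.
In \cite{EM} the regularized system is solved by a Galerkin scheme, the
Aubin--Lions lemma is used for two successive limits, and non-negativity comes
from estimates for smoothed negative parts of the regularized solutions. Bruell
\cite{Br} extended this method to films carrying a surfactant. In \cite{JKT} the
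regularized system is solved by the classical theory of Petrovskii parabolic
systems, and non-negativity comes from a pair of entropy estimates. That paper also
proves properties which are not considered here, such as classical regularity
where both films are present.

We show that neither the regularization nor the additional estimates are needed.
It is convenient to use matrices, as in \cite{JKT}. For $(f,g)\in\R^2$, and with
$s_+:=\max\{s,0\}$, let
\[
A:=\begin{pmatrix}1+R&R\\R&R\end{pmatrix},\qquad
B(f,g):=\begin{pmatrix}f_+^{3/2}&0&0\\[1ex]
\frac32f_+^{1/2}g_+&\sqrt\mu\,g_+^{3/2}&\frac{\sqrt3}2f_+^{1/2}g_+\end{pmatrix},
\]
\[
M(f,g):=B(f,g)B(f,g)^\top=\begin{pmatrix}f_+^3&\frac32f_+^2g_+\\[1ex]
\frac32f_+^2g_+&\mu g_+^3+3f_+g_+^2\end{pmatrix}.
\]
For $u=(f,g)$ with non-negative components, the system \eqref{S} reads
\begin{equation}\label{V}
\p_tu+\p_x\big(M(u)A\,\p_x^3u\big)=0.
\end{equation}
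The matrix $A$ is symmetric and positive definite, and the associated energy is
\[
\E(u):=\frac12\int_\cI A\p_xu\cdot\p_xu\,dx
=\frac12\int_\cI|\p_xf|^2+R|\p_x(f+g)|^2\,dx.
\]
We rely on three evident properties:
\begin{itemize}
\item[(B1)] $B$ is continuous and $M$ is locally Lipschitz continuous on $\R^2$;
\item[(B2)] the first row of $B(f,g)$ is zero if $f\leq0$, and the second is zero
if $g\leq0$;
\item[(B3)] $\det M(f,g)=\mu f^3g^3+\frac34f^4g^2>0$ if $f>0$ and $g>0$.
\end{itemize}

Writing $Q_T:=(0,T)\times\cI$ for $T\in(0,\infty]$, we prove the following form of
\cite[Theorem~1.1]{EM}.

\begin{thm}\label{T:M}
Assume that $f_0,g_0\in H^1(\cI)$ are non-negative. Then \eqref{P} has a global
weak solution $(f,g)$, in the sense that the following holds for every
$T\in(0,\infty)$:
\begin{itemize}
\item[(a)] $f,g\in L_\infty(0,T;H^1(\cI))\cap C([0,T],C^\alpha(\ov\cI))$ for all
$\alpha\in[0,1/2)$;\smallskip
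\item[(b)] $(f,g)(0)=(f_0,g_0)$, and $f,g\geq0$ in $Q_\infty$;\smallskip
\item[(c)] $\|f(T)\|_{L_1}=\|f_0\|_{L_1}$ and $\|g(T)\|_{L_1}=\|g_0\|_{L_1}$;
\smallskip
\item[(d)] if $\cP_f$ and $\cP_g$ denote the subsets of $Q_T$ where $f>0$ and
$g>0$, respectively, then $\p_x^3f,\p_x^3g\in L_{2,loc}(\cP_f\cap\cP_g)$. There
are $j_f,j_g,j_{f,g}\in L_2(Q_T)$ satisfying
\begin{equation}\label{j}
\begin{gathered}
j_f=f^{1/2}\Big(f\p_x^3f+\frac R2(2f+3g)\p_x^3(f+g)\Big),\\
j_g=g^{3/2}\p_x^3(f+g),\qquad j_{f,g}=f^{1/2}g\,\p_x^3(f+g)
\end{gathered}
\end{equation}
a.e.\ in $\cP_f\cap\cP_g$, for which the fluxes
\begin{equation}\label{H}
H_f:=f^{3/2}j_f,\qquad
H_g:=\mu Rg^{3/2}j_g+\frac{3R}4f^{1/2}gj_{f,g}+\frac32f^{1/2}gj_f
\end{equation}
lie in $L_2(Q_T)$ and, for all $\xi\in C^\infty(\ov Q_T)$,
\begin{align}
\int_{Q_T}f\p_t\xi+H_f\p_x\xi\,dxdt&=\int_\cI f(T)\xi(T)-f_0\xi(0)\,dx,\label{I1}\\
\int_{Q_T}g\p_t\xi+H_g\p_x\xi\,dxdt&=\int_\cI g(T)\xi(T)-g_0\xi(0)\,dx;\label{I2}
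\end{align}
\item[(e)] $\displaystyle\E(f(T),g(T))+\int_{Q_T}|j_f|^2+\mu R^2|j_g|^2
+\frac{3R^2}4|j_{f,g}|^2\,dxdt\leq\E(f_0,g_0)$.
\end{itemize}
\end{thm}

Part (e) is slightly stronger than in \cite{EM}, where it is stated for almost
all $T$ and with the integral taken over $\cP_f\cap\cP_g$. The factor $2f+3g$ in
\eqref{j} is misprinted as $2f+3fg$ in the statement of \cite[Theorem~1.1]{EM};
ours is the factor which appears in the energy identity of that paper and which
makes $H_f$ the flux in \eqref{S}.

The proof rests on two observations. First, the Galerkin approximations of
\eqref{V} exist globally and are smooth in $x$ although $M$ degenerates.
Invertibility of $M$ is needed only to identify the limit, and only where $f$ and
$g$ are positive. Second, by (B2) the limit $f$ is independent of time near any
point at which it is negative. Being continuous, it can therefore never become
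negative, and the same is true of $g$.

Several ingredients are borrowed. The cosine basis, the use of positive parts, and
the splitting of the dissipation into three squares, which is encoded in $B$, come
from \cite{EM}. Compactness by means of H\"older bounds with exponents $1/8$ and
$1/2$ goes back to \cite{BF} and is used for \eqref{S} in \cite{JKT}. Confining a
solution by letting the mobility vanish outside the physical range is a familiar
device for the degenerate Cahn--Hilliard equation, see \cite{EG,Y}. As far as we
recall, Yin \cite{Y} obtains non-negativity from it without an entropy, and we do
not claim this principle as new. No result of these papers is used below.

In Section~\ref{S:2} we construct the approximations and prove the lemma which
yields non-negativity. The limit is taken in Section~\ref{S:3}.

\section{The finite dimensional approximating problems}\label{S:2}

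We write $(\cdot|\cdot)$ and $\|\cdot\|$ for the scalar product and the norm of
$L_2(\cI,\R^2)$, and we set $u_0:=(f_0,g_0)$. The letter $C$ stands for constants
which depend only on $L$, $R$, $\mu$, and $u_0$. For $n\in\N$, let $\Pi_n$ be the
orthogonal projection of $L_2(\cI,\R^2)$ onto
\[
V_n:=\Big\{\sum_{k=0}^nc_k\cos(k\pi x/L)\,:\,c_0,\dots,c_n\in\R^2\Big\}.
\]
If $v\in H^1(\cI,\R^2)$, an integration by parts shows that $\p_x\Pi_nv$ is the
$n$-th partial sum of the sine series of $\p_xv$. Hence
\begin{equation}\label{Pi}
\|\p_x\Pi_nv\|\leq\|\p_xv\|\qquad\text{and}\qquad
\Pi_nv\to v\quad\text{in $H^1(\cI,\R^2)$.}
\end{equation}

\begin{thm}\label{T:G}
For each $n\in\N$ there is $u^n\in C^1([0,\infty),V_n)$ with $u^n(0)=\Pi_nu_0$
such that, setting
\[
J^n:=B(u^n)^\top A\,\p_x^3u^n,\qquad H^n:=B(u^n)J^n=M(u^n)A\,\p_x^3u^n,
\]
we have
\begin{equation}\label{G}
(\p_tu^n(t)|\zeta)=(H^n(t)|\p_x\zeta)\qquad\text{for $\zeta\in V_n$ and $t\geq0$.}
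\end{equation}
Moreover, for all $s,t\geq0$ and $x,y\in\ov\cI$,
\begin{gather}
\E(u^n(t))+\int_0^t\|J^n(\tau)\|^2\,d\tau=\E(\Pi_nu_0),\label{En}\\
\|u^n(t)\|_{H^1}+\|J^n\|_{L_2(Q_\infty)}+\|H^n\|_{L_2(Q_\infty)}\leq C,\label{Bd}\\
|u^n(t,x)-u^n(s,y)|\leq C\big(|t-s|^{1/8}+|x-y|^{1/2}\big).\label{Ho}
\end{gather}
\end{thm}

\subsection{Construction of the Galerkin approximations}
By (B1), relation \eqref{G} is an ordinary differential equation in $V_n$ with a
locally Lipschitz continuous right-hand side. Let $u^n$ be its maximal solution
starting from $\Pi_nu_0$. Since $\p_xu^n=0$ at $x=0,L$ and $A\p_x^2u^n(t)\in V_n$,
we get from \eqref{G} that
\[
\frac d{dt}\E(u^n)=-(\p_tu^n|A\p_x^2u^n)=-(B(u^n)J^n|A\p_x^3u^n)=-\|J^n\|^2.
\]
This proves \eqref{En} on the interval of existence, and $\E(\Pi_nu_0)\leq C$ by
\eqref{Pi}. Constant test functions in \eqref{G} give
$\int_\cI u^n(t)\,dx=\int_\cI u_0\,dx$. As $A$ is positive definite, Poincar\'e's
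inequality yields $\|u^n(t)\|_{H^1}\leq C$, so the solution is global. It also
follows that $|u^n|\leq C$, whence $|H^n|\leq C|J^n|$, and \eqref{En} gives the
remaining bounds in \eqref{Bd}.

\subsection{Equicontinuity of the Galerkin approximations}
Fix $0\leq s<t$, test \eqref{G} with $w:=u^n(t)-u^n(s)\in V_n$, and integrate over
$(s,t)$. By \eqref{Bd} we have $\|w\|_{H^1}\leq C$ and
\[
\|w\|^2=\int_s^t(H^n(\tau)|\p_xw)\,d\tau
\leq(t-s)^{1/2}\|H^n\|_{L_2(Q_\infty)}\|\p_xw\|\leq C(t-s)^{1/2}.
\]
The elementary inequality $\|w\|_{L_\infty}^2\leq C\|w\|\,\|w\|_{H^1}$ now gives
$\|w\|_{L_\infty}\leq C(t-s)^{1/8}$. Together with
$|u^n(s,x)-u^n(s,y)|\leq\|\p_xu^n(s)\|\,|x-y|^{1/2}$, this is \eqref{Ho}, and
Theorem~\ref{T:G} is proved.

\medskip
The components of $u^n$ may change sign. Those of the limit will not, for the
following reason.

\begin{lemma}\label{L:+}
Let $h\in C([0,\infty)\times\ov\cI)$ satisfy $h(0,\cdot)\geq0$. If $\p_th=0$ in the
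sense of distributions in the open set $\{(t,x)\in Q_\infty:h(t,x)<0\}$, then
$h\geq0$.
\end{lemma}

\begin{proof}
Otherwise $h(\cdot,x_0)$ takes a value $c<0$ for some $x_0\in\cI$. Let $t_0$ be the
first time at which it does so; then $t_0>0$. On a small open rectangle in
$Q_\infty$ centered at $(t_0,x_0)$ we have $h<0$, hence $\p_th=0$. Being
continuous, $h$ is independent of $t$ on this rectangle. Thus $h(t,x_0)=c$ for some
$t<t_0$, a contradiction.
\end{proof}

\section{Existence of weak solutions for the degenerate system}\label{S:3}

We now prove Theorem~\ref{T:M}. In view of \eqref{Bd} and \eqref{Ho}, the
Arzel\`a--Ascoli theorem and weak compactness provide a subsequence, a continuous
function $u=(f,g)$ on $[0,\infty)\times\ov\cI$, and $J\in L_2(Q_\infty,\R^3)$ such
that
\begin{equation}\label{C1}
u^n\to u\quad\text{locally uniformly in $[0,\infty)\times\ov\cI$},\qquad
J^n\wto J\quad\text{in $L_2(Q_\infty)$.}
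\end{equation}
Let $T\in(0,\infty)$ be arbitrary. By (B1), $B(u^n)\to B(u)$ uniformly in
$\ov Q_T$. Multiplication by a bounded, uniformly convergent sequence preserves
weak convergence in $L_2$, so that
\begin{equation}\label{C2}
H^n\wto H:=B(u)J\qquad\text{in $L_2(Q_T)$.}
\end{equation}
We name the components of $J$ by
\begin{equation}\label{Jj}
J=:\Big(j_f,\ \sqrt\mu\,R\,j_g,\ \frac{\sqrt3}2R\,j_{f,g}\Big).
\end{equation}

\emph{Regularity.} By \eqref{Bd} and \eqref{C1}, $u^n(t)\wto u(t)$ in $H^1$ for
every $t\geq0$. Hence $u$ is bounded in $H^1$, and $u(0)=u_0$ by \eqref{Pi}. The
estimate \eqref{Ho} is inherited by $u$. Applying the inequality
$[w]_\alpha\leq(2\|w\|_{L_\infty})^{1-2\alpha}[w]_{1/2}^{2\alpha}$ for H\"older
seminorms to $w=u(t)-u(s)$, we obtain (a).

\emph{The limit equation.} Let $\xi\in C^\infty(\ov Q_T,\R^2)$. Since
$\p_tu^n(t)\in V_n$, we have
$(\p_tu^n|\xi)=(\p_tu^n|\Pi_n\xi)=(H^n|\p_x\Pi_n\xi)$, and therefore
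\[
\int_0^T(u^n|\p_t\xi)+(H^n|\p_x\Pi_n\xi)\,dt=(u^n(T)|\xi(T))-(u^n(0)|\xi(0)).
\]
By \eqref{Pi} and dominated convergence, $\p_x\Pi_n\xi\to\p_x\xi$ in $L_2(Q_T)$.
So \eqref{C1} and \eqref{C2} give
\begin{equation}\label{W}
\int_0^T(u|\p_t\xi)+(H|\p_x\xi)\,dt=(u(T)|\xi(T))-(u_0|\xi(0)).
\end{equation}

\emph{Non-negativity and mass.} By (B2), the first component of $H=B(u)J$ vanishes
a.e.\ in the open set where $f<0$. Since $T$ is arbitrary, \eqref{W} shows that
$\p_tf=0$ in this set, and Lemma~\ref{L:+} gives $f\geq0$. The second row of $B$
gives $g\geq0$ in the same way. This proves (b), and (c) follows by taking $\xi$
constant in \eqref{W}. Moreover, as $f_+=f$ and $g_+=g$, inserting \eqref{Jj} into
$H=B(u)J$ shows that $H=(H_f,H_g)$, with $H_f$ and $H_g$ as in \eqref{H}. Thus
$H_f,H_g\in L_2(Q_T)$, and \eqref{W} is the pair of identities
\eqref{I1}--\eqref{I2}.

\emph{Identification of $J$.} Let $K$ be a compact subset of the open set
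$\cP_f\cap\cP_g$. For large $n$, the sets $u^n(K)$ lie in a fixed compact subset of
$(0,\infty)^2$. By (B1) and (B3), $M(u^n)^{-1}\to M(u)^{-1}$ uniformly in $K$, and
\eqref{C2} yields
\[
\p_x^3u^n=A^{-1}M(u^n)^{-1}H^n\wto A^{-1}M(u)^{-1}H\qquad\text{in $L_2(K)$.}
\]
Because $K$ is arbitrary and $u^n\to u$ uniformly in $\ov Q_T$, this limit is the
distributional derivative $\p_x^3u$ in $\cP_f\cap\cP_g$, which therefore belongs to
$L_{2,loc}(\cP_f\cap\cP_g)$. Passing to the weak limit in $L_2(K)$ in the
definition of $J^n$, we find
\[
J=B(u)^\top A\,\p_x^3u\qquad\text{a.e.\ in $\cP_f\cap\cP_g$.}
\]
Since $A\p_x^3u=\big(\p_x^3f+R\p_x^3(f+g),\,R\p_x^3(f+g)\big)$, the three components
of this identity are the formulas \eqref{j}. This completes the proof of (d).

\emph{The energy inequality.} We know that $u^n(T)\wto u(T)$ in $H^1$, that
$J^n\wto J$ in $L_2(Q_T)$, and that $\E(\Pi_nu_0)\to\E(u_0)$. By weak lower
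semicontinuity, \eqref{En} implies
\[
\E(u(T))+\int_{Q_T}|J|^2\,dxdt\leq\E(u_0).
\]
In view of \eqref{Jj} this is (e), and Theorem~\ref{T:M} is proved. \qed

\end{document}
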